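\documentclass[11pt,reqno]{amsart}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rmd}{\mathrm d}

\begin{document}
\title{Gabor Phase Retrieval on Spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fermat spirals of large constant density do Gabor
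phase retrieval on $L^2(\mathbb R)$. There is an absolute constant
$D_0$ such that, for $D\ge D_0$, the magnitudes of the Gabor transform
at the points $\sqrt{n/(\pi D)}\,e^{2\pi in\alpha}$, $n\ge1$, determine
every signal up to a global phase if and only if $\alpha$ is
irrational. This answers a question of Allain et al.\ on spiral
sampling sets. The golden angle gives an explicit uniformly discrete
uniqueness set. The main tool is a criterion for slowly curved
lattices: a fine one gives uniqueness unless an integer combination of
its coordinates is almost harmonic. The criterion also applies to
concentric rings and to Archimedean spirals.
\end{abstract}

\maketitle

\section{Introduction and main results}

We ask whether a signal is determined by its spectrogram at the points
of a spiral in the time-frequency plane. Our main result settles this
for Fermat spirals of large constant density. The only obstruction is
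a rational divergence angle.

Let $\varphi(x)=e^{-\pi x^2}$. The Gabor transform of $f\in L^2(\R)$ is
\[
 V_\varphi f(t,\omega)=\int_\R f(x)\varphi(x-t)e^{-2\pi ix\omega}\,\rmd x .
\]
We identify $(t,\omega)$ with $z=t-i\omega$. A set $\Lambda\subset\C$
\emph{does Gabor phase retrieval} if any two functions
$f_1,f_2\in L^2(\R)$ with $|V_\varphi f_1|=|V_\varphi f_2|$ on $\Lambda$
differ by a constant factor of modulus one.

No lattice has this property, however fine it is \cite{AW}, and
changing the window does not help \cite{GL22}. In their survey of open
problems, Allain et al.\ \cite[Section~8.3]{Phasebook} ask whether
uniqueness holds for spiral-like sets in $\R^2$, and if so, for which
windows and which sets. Such patterns are familiar from ptychography,
where Fermat spirals and concentric rings are used in place of raster
scans \cite{Huang}.

The known uniqueness sets are of other kinds. Square-root lattices
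\cite{GL25}, power lattices \cite{CLS} and the perturbed Liouville sets
of \cite{GLRa} contain pairs of points that are arbitrarily close.
Lattices suffice if several windows are used \cite{GLRb,SZ}. De Dios
Pont, Greilhuber, Liehr and Taylor \cite{DGLT} proved that uniformly
discrete uniqueness sets exist, by selecting random points in a
sequence of annuli. Their argument does not decide whether a given set
is a uniqueness set.

For $\alpha\in\R$ and $D>0$, the Fermat spiral with divergence angle
$2\pi\alpha$ and density $D$ is
\[
 \Lambda_{\alpha,D}=\Bigl\{\sqrt{n/(\pi D)}\;e^{2\pi in\alpha}:\ n\ge1\Bigr\}.
\]
The disk $|z|\le r$ contains $\lfloor\pi Dr^2\rfloor$ of these points.

\begin{theorem}\label{thm:fermat}
There is an absolute constant $D_0$ such that, for every $D\ge D_0$,
the spiral $\Lambda_{\alpha,D}$ does Gabor phase retrieval if and only
if $\alpha$ is irrational.
\end{theorem}

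The spiral is uniformly discrete when $\alpha$ is badly approximable
\cite{Akiyama}. In particular, Vogel's sunflower \cite{Vogel}, for which
$\alpha=(3-\sqrt5)/2$, is a uniformly discrete uniqueness set for all
$D\ge D_0$. To our knowledge, it is the first such set given by a
formula. Some lower bound on $D$ is necessary, since uniqueness fails
for every $\alpha$ when $D<1/(2\pi)$; see Section~\ref{sec:fermat}. We
do not compute $D_0$, and the optimal density remains open.

Why should a spiral behave differently from a lattice? At distance $R$
from the origin, each bounded piece of the sunflower is within $O(1/R)$
of a piece of a shifted lattice. Uniqueness therefore has to come from
a curvature that tends to zero. The next definition isolates what is
needed. We write $\DD(z,r)$ for the open disk with center $z$ and
radius $r$.

\begin{definition}\label{def:curved}
Let $B\ge1$ and let $K$ be a positive integer. A set $\Lambda\subset\C$
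is \emph{$(B,K)$-curved} if, for some arbitrarily large values of $R$,
there are a disk $\DD(z_R,2R/B)\subset\DD(0,BR)$ and a smooth map
$\ell:\DD(z_R,2R/B)\to\R^2$ such that
\begin{enumerate}
\item[(C1)] $\ell^{-1}(\Z^2)\subset\Lambda$;
\item[(C2)] $|\det\rmd\ell|\ge1/B$, and the partial derivatives of
$\ell$ of order $j$ are bounded by $BR^{1-j}$ for $1\le j\le2K+4$;
\item[(C3)] on at least half of $\DD(z_R,R/B)$ by area,
\[
 |\Delta(m\cdot\ell)|\ge R^{-K}
 \qquad\text{for all }m\in\Z^2\text{ with }0<|m|\le R .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:curved}
There is $\tau_0=\tau_0(B,K)>0$ with the following property. Let
$\Lambda$ be $(B,K)$-curved, and let $F,G$ be entire functions with
$|F(z)|+|G(z)|\le Ce^{\tau_0|z|^2}$ for some $C$. If $|F|=|G|$ on
$\Lambda$, then $F=cG$ with $|c|=1$. Consequently, $D^{-1/2}\Lambda$
does Gabor phase retrieval for all $D\ge\pi/(2\tau_0)$.
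\end{theorem}

Condition (C3) cannot be omitted, because lattices satisfy (C1) and
(C2). The theorem also covers two other uniformly discrete patterns.

\begin{corollary}\label{cor:rings}
For a positive integer $M$, define the concentric rings and the
Archimedean spiral
\[
 \mathcal R_M=\{ne^{2\pi ij/(Mn)}:\ n\ge1,\ 0\le j<Mn\},\qquad
 \mathcal A_M=\{te^{2\pi it}:\ t=\sqrt{n/M},\ n\ge1\}.
\]
Then $a\mathcal R_M$ and $a\mathcal A_M$ do Gabor phase retrieval for
all sufficiently small $a>0$.
\end{corollary}

The proofs are by contradiction. Failure of uniqueness gives a
nonconstant meromorphic function $Q$ that is real on $\Lambda$. In
Section~\ref{sec:prelim}, we find places far from the origin where $Q$
is a real constant plus an exponential times a quotient of slowly
growing functions. This step uses two devices of Chen, Lu and Sun
\cite[Sections~3.1 and~5]{CLS}: the passage from equal moduli to a real
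quotient, and the recovery of that quotient from a Wronskian by
integrating from the side where it is almost constant. They work in
disks without zeros, which in our setting need not be large enough to
reveal the curvature. We use larger disks and allow zeros and poles.

Section~\ref{sec:lattice} treats a true lattice. A slowly growing
function that is almost real on the lattice is close to a real
exponential sum. If the terms of such a sum are given nonharmonic
polynomial factors, the result cannot be the imaginary part of a
slowly growing holomorphic function on the lattice.
Section~\ref{sec:curved} applies these two facts alternately and proves
Theorem~\ref{thm:curved}. This gives Theorem~\ref{thm:fermat} unless
$\alpha$ has very good rational approximations. In that case, the
points lie on almost straight arms at suitable scales, and
Section~\ref{sec:fermat} finishes the proof by reflecting in three of
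them.

\section{Preliminaries}\label{sec:prelim}

This section reduces the problem to a local one and fixes the
asymptotic notation used later.

\subsection{The Bargmann transform and real quotients}

The Bargmann transform $\mathcal B$ is a unitary map from $L^2(\R)$
onto the Fock space of entire functions that are square integrable
against $e^{-\pi|z|^2}$. It satisfies
\begin{equation}\label{eq:bargmann}
 |V_\varphi f(z)|=2^{-1/4}e^{-\pi|z|^2/2}|\mathcal Bf(z)|,\qquad
 |\mathcal Bf(z)|\le\|f\|_2\,e^{\pi|z|^2/2};
\end{equation}
see \cite[Chapter~3]{Gro}. Applied to $\mathcal Bf_j(z/\sqrt D)$, the
first assertion of Theorem~\ref{thm:curved} therefore gives the second.
The following reduction is from \cite[Section~3.1]{CLS}.

\begin{lemma}\label{lem:real}
Let $F,G$ be entire and $O(e^{\tau|z|^2})$, where $\tau>0$. Suppose that
$|F|=|G|$ on $\Lambda$ and that $F$ is not a unimodular multiple of $G$.
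Then there are entire functions $U,V$ such that $V\overline U$ is real
on $\Lambda$, $W:=UV'-U'V\not\equiv0$, and $U,W$ are
$O(e^{3\tau|z|^2})$.
\end{lemma}

\begin{proof}
If $F,G$ are linearly independent, take $U=F+G$ and $V=i(F-G)$.
Otherwise they are multiples of a function $U\not\equiv0$ that vanishes
on $\Lambda$, and we take $V=zU$. In both cases $U,V$ are independent,
so $W\not\equiv0$. Cauchy's estimate gives the bound for $W$.
\end{proof}

\subsection{Contact points}

The next lemma is an instance of the Aleksandrov--Bakelman--Pucci
argument; compare \cite[Chapter~3]{CC}.

\begin{lemma}\label{lem:contact}
For $B\ge1$ there is $\kappa=\kappa(B)$ with the following property.
Let $\delta>0$, and let $F\not\equiv0$ be entire and
$O(e^{\delta|z|^2/\kappa})$. For all large $R$, every $z_0\in\DD(0,BR)$
outside a set of area $R^2/(2B^2)$ satisfies $F(z_0)\ne0$ and, with
$\zeta_F=F'(z_0)/F(z_0)$,
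\begin{equation}\label{eq:contact}
 |\zeta_F|\le\delta R,\qquad
 |F(z_0+w)|\le|F(z_0)|\,e^{\re(\zeta_Fw)+\delta|w|^2}\quad(w\in\C).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=1/(4\pi B^3)$ and take $\kappa\ge4$. For $|a|<(B-\eta)R$, let
$u(z)=\log|F(z)|-\delta|z-a|^2$. Apply the three circles theorem with
center $a$ and radii $\eta R/2$, $2BR$, $4BR$. For large $R$, it gives
a point at which $u\ge-(C_B/\kappa+\eta^2/4)\delta R^2$, where $C_B$
depends only on $B$. On the other hand,
$u(z)\le(3B^2/\kappa-\eta^2/2)\delta R^2$ for $|z-a|\ge\eta R$. If
$\kappa$ is large, $u$ thus attains its maximum at some
$z_0\in\DD(a,\eta R)$. This gives \eqref{eq:contact} with
$\zeta_F=2\delta(\bar z_0-\bar a)$.

It follows that the map
$z\mapsto z-(2\delta)^{-1}\overline{F'(z)/F(z)}$ sends the set of points
of $\DD(0,BR)$ satisfying \eqref{eq:contact} onto a superset of
$\DD(0,(B-\eta)R)$. Its Jacobian is $1-|(F'/F)'|^2/(2\delta)^2$. This
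lies in $[0,1]$ at those points, because \eqref{eq:contact} implies
$|(F'/F)'(z_0)|\le2\delta$. By the area formula, the remaining points
have area at most $2\pi B\eta R^2=R^2/(2B^2)$.
\end{proof}

Let $U,V,W$ be as in Lemma~\ref{lem:real}, and suppose that
\eqref{eq:contact} holds at $z_0$ for both $U$ and $W$. Put
\[
 Q(w)=\frac{V(z_0+w)}{U(z_0+w)},\qquad
 U_0(w)=\frac{U(z_0+w)}{U(z_0)}e^{-\zeta_Uw},\qquad
 \zeta=\zeta_W-2\zeta_U ,
\]
and define $W_0$ in the same way as $U_0$. Multiply $V$ by a suitable
positive number and $W_0$ by a suitable unimodular one. Then $U_0Q$ is
entire, and
\begin{gather}
 Q'=(1+|\zeta|)\,e^{\zeta w}\,W_0/U_0^2,\label{eq:Qprime}\\
 |\zeta|\le3\delta R,\qquad |U_0(0)|=|W_0(0)|=1,\qquad
 |U_0(w)|,|W_0(w)|\le e^{\delta|w|^2}.\label{eq:local}
\end{gather}

\subsection{Tame functions}

We shall consider sequences of counterexamples. Every object then
depends on an index, which we suppress, and all limits refer to that
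index. Constants $C$ do not depend on it. Each sequence comes with a
parameter $L\to\infty$. Put
\[
 \eps=e^{-L},\qquad \DD_A=\{w:|w|\le A\sqrt L\},\qquad
 \|f\|=\max_{\DD_1}|f| .
\]
We write $f=\OO(\eps^t)$ if, for every fixed $A$, the function $f$ is
eventually defined on $\DD_A$ and $\sup_{\DD_A}|f|\le\eps^te^{o(L)}$.
The same notation is used for numbers, and for functions on a set $E$,
with $\DD_A\cap E$ in place of $\DD_A$. We say that $f$ is
\begin{itemize}
\item \emph{negligible} if $f=\OO(\eps^t)$ for every $t$;
\item \emph{tame} if $f$ is holomorphic and $f=\OO(1)$;
\item \emph{nondegenerate} if $f$ is tame and $\|f\|\ge e^{-o(L)}$.
\end{itemize}
By Cauchy's estimate, a holomorphic $f=\OO(\eps^t)$ has
$f'=\OO(\eps^t)$. If $\delta\to0$, the functions $U_0,W_0$ in
\eqref{eq:local} are nondegenerate for any choice of $L$.

A set $E\subset\DD_C$ is \emph{spread} if it has at least $L/C$ points
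and, for every $r>0$, each disk of radius $r$ contains at most
$1+Cr\sqrt L$ of them. Examples are the points of a fixed lattice in
$\DD_1$ and the points of $L^{-1/2}\Z$ in $\DD_1$.

\begin{lemma}\label{lem:tame}
Let $f,g$ be tame.
\begin{enumerate}
\item[(i)] $f$ differs from a polynomial of degree $o(L)$ by a
negligible function.
\item[(ii)] Let $f$ be nondegenerate, let $u:\C\to\R$ be $1$-Lipschitz,
and fix $A\ge1$. Every interval of length $\sqrt L$ contains a number
$s$ such that $|f|\ge e^{-o(L)}$ on $\DD_A\cap\{u=s\}$.
\item[(iii)] Let $f$ be nondegenerate and let $E$ be spread. Then
$|f|\ge e^{-o(L)}$ at some point of $E$. If $fg=\OO(\eps^t)$ on $E$,
then $g=\OO(\eps^t)$. If $\max_{\DD_A}|g|\ge e^{-o(L)}$ for some fixed
$A$, then $g$ and $fg$ are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A_*\to\infty$ so slowly that $|f|\le e^L$ on $\DD_{A_*}$, and
let $n=\lfloor L/\sqrt{\log A_*}\rfloor$. The Taylor polynomial of
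degree $n$ approximates $f$ on $\DD_A$ with error at most
$2e^L(A/A_*)^{n+1}$. This proves (i). We may therefore assume that $f$
and $g$ are polynomials of degree at most $n=o(L)$.

For such a polynomial $p\not\equiv0$ and $w\in\DD_A$, comparison of the
linear factors gives
\begin{equation}\label{eq:cartan}
 \log|p(w)|\ge\log\max_{\DD_A}|p|-n\log(1+2A)
 -\sum_{p(a)=0}\log^+\frac{\sqrt L}{|w-a|}.
\end{equation}
If $u(w)=s$, then $|w-a|\ge|s-u(a)|$. The mean of
$\log^+(\sqrt L/|s-u(a)|)$ over an interval of length $\sqrt L$ is at
most $2$. This proves (ii).

For (iii), remove from $E$ a nearest point to each zero $a$ of $fg$.
At least $L/(2C)$ points remain. The $j$th nearest point of $E$ to $a$
is at distance at least $(j-1)/(C\sqrt L)$. Hence the mean of
$\log^+(\sqrt L/|w-a|)$ over the remaining points is bounded. By
\eqref{eq:cartan}, for each large fixed $A$ there is $w\in E$ with
\[
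 |f(w)|\ge e^{-O(n)}\max_{\DD_A}|f|,\qquad
 |g(w)|\ge e^{-O(n)}\max_{\DD_A}|g| .
\]
This gives the first two assertions. For the last, take a spread set
inside $\DD_1$.
\end{proof}

\subsection{The local form of the quotient}

Call a set \emph{thick} if there is a constant $C$ such that every disk
of radius $C\sqrt L$ with center $O(\sqrt L)$ contains a spread subset
of it.

\begin{lemma}\label{lem:form}
Let $U_0,W_0$ be nondegenerate entire functions. Suppose that $U_0Q$ is
entire, that \eqref{eq:Qprime} holds, and that $Q$ is real at those
points of a thick set where $U_0\ne0$. Then there are $c\in\R$ and a
nondegenerate function $Z$ such that
\[
 Q-c=e^{\zeta w}Z/U_0 .
\]
\end{lemma}

\begin{proof}
After a rotation, we may assume that $\zeta\ge0$. Fix $A$. By
Lemma~\ref{lem:tame}(iii), the thick set contains a point
$w_*=O(\sqrt L)$ with $\re w_*\le-A\sqrt L$ and
$|U_0(w_*)|\ge e^{-o(L)}$. Put $c=Q(w_*)\in\R$. By
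Lemma~\ref{lem:tame}(ii), there is a rectangle of diameter $O(\sqrt L)$
that contains $w_*$ and $\DD_A$, has sides of slopes $\pm1$, and
satisfies $|U_0|\ge e^{-o(L)}$ on its boundary.

Let $c_1$ be the value of $Q$ at the leftmost vertex. Every boundary
point can be reached from that vertex by a path in the boundary along
which $\re w$ increases. Integrate \eqref{eq:Qprime} along this path.
Since $(1+\zeta)\min\{C\sqrt L,1/\zeta\}=O(\sqrt L)$, we obtain
\[
 |U_0(Q-c_1)e^{-\zeta w}|\le e^{o(L)}
\]
on the boundary. The function on the left is entire, so the bound also
holds inside. At $w_*$ it gives
$|c-c_1|\le e^{o(L)}e^{-\zeta A\sqrt L}$. Thus
$Z=U_0(Q-c)e^{-\zeta w}$ is bounded by $e^{o(L)}$ on $\DD_A$. Letting
$A\to\infty$ slowly, we find $c$ for which $Z$ is tame. Finally,
\eqref{eq:Qprime} gives
\[
 U_0(Z'+\zeta Z)-U_0'Z=(1+|\zeta|)W_0 .
\]
As $W_0$ is nondegenerate, so is $Z$.
\end{proof}

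\section{Exponential sums on a lattice}\label{sec:lattice}

In this section, $\Gamma\subset\C$ is a lattice of covolume one with a
basis of bounded length. It may depend on the suppressed index. We fix
a positive integer $k$.

Since $\im(\bar\nu\gamma)\in\Z$ for $\nu,\gamma\in\Gamma$, the functions
\[
 e_\nu(w)=e^{\pi\bar\nu w},\qquad\nu\in\Gamma,
\]
are real on $\Gamma$. Real sums of them give counterexamples to
uniqueness on lattices, as in \cite{AW,GL22}. A sum over $\nu\in\Gamma$
is \emph{short} if its indices satisfy $|\nu|\le d$ for some
$d=o(\sqrt L)$. A short sum has $o(L)$ terms, and the corresponding
functions $e_\nu$ are uniformly tame.

Let $\chi(\gamma)=1$ for $\gamma\in2\Gamma$ and $\chi(\gamma)=-1$ for
all other $\gamma\in\Gamma$. Put
$\rho_\gamma=\chi(\gamma)e^{-\pi|\gamma|^2/2}$. Let $\sigma$ be the
modified Weierstrass function of $\Gamma$; see \cite{Per,GLyu}. It is
entire, has simple zeros exactly on $\Gamma$, depends continuously on
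$\Gamma$, and satisfies $\sigma'(0)=1$ and
\begin{equation}\label{eq:sigma}
 \sigma(z+\omega)=\chi(\omega)e^{\pi\bar\omega z+\pi|\omega|^2/2}\sigma(z),
 \qquad\omega\in\Gamma .
\end{equation}
The following theta identity is classical. Its case $b=0$ is due to
Perelomov \cite{Per}.

\begin{lemma}\label{lem:theta}
There is a constant $c_\Gamma$ with $|c_\Gamma|\asymp1$ such that
\[
 \Theta(a,b):=\sum_{\gamma\in\Gamma}\rho_\gamma e^{\pi(\bar a\gamma+b\bar\gamma)}
 =c_\Gamma\,e^{\pi\bar ab}\,\overline{\sigma(a)}\,\sigma(b),\qquad a,b\in\C .
\]
\end{lemma}

\begin{proof}
We have
$\chi(\gamma+\omega)=\chi(\gamma)\chi(\omega)(-1)^{\im(\omega\bar\gamma)}$.
Shifting the summation index by $\omega$ therefore shows that
$b\mapsto e^{-\pi\bar ab}\Theta(a,b)$ satisfies \eqref{eq:sigma}. Its
quotient by $\sigma(b)$ is elliptic with at most one simple pole per
cell, so it does not depend on $b$. The symmetry
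$\overline{\Theta(a,b)}=\Theta(b,a)$ now gives the formula. The function
$\Theta(a,-a)$ is the Fourier transform of a nonzero measure, so
$c_\Gamma\ne0$. The bounds follow from continuity, because our lattices
lie in a compact family.
\end{proof}

Differentiation gives three consequences. First,
\begin{equation}\label{eq:kill}
 \sum_\gamma\rho_\gamma\,p(\gamma)=0
 \qquad\text{for every holomorphic polynomial }p .
\end{equation}
Second, the entire function
\[
 S(s)=\sum_\gamma\rho_\gamma\bar\gamma e^{\pi s\gamma}
 =\pi^{-1}c_\Gamma\overline{\sigma(\bar s)}
\]
has simple zeros exactly on $\overline\Gamma$, and
$|S(s)|\ge\operatorname{dist}(s,\overline\Gamma)/C$. Third, for
$\nu\in\Gamma$ and $0\le j,l\le k$, the numbers
$m_{jl}(\nu)=\sum_\gamma\rho_\gamma\gamma^j\bar\gamma^le_\nu(\gamma)$
satisfy
\begin{equation}\label{eq:moments}
 m_{j0}(\nu)=m_{0l}(\nu)=0,\qquad |m_{11}(\nu)|\ge1/C,\qquad
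 |m_{jl}(\nu)|\le Ce^{C|\nu|^2}.
\end{equation}

We also need a remark on tails. Let $g$ be a function on $\Gamma$ with
$|g(\gamma)|\le e^{L+|\gamma|^2/2}$. The terms with $|\gamma|>A\sqrt L$
in the sum below contribute at most $e^{L+|\omega|^2-A^2L/2}$ for large
$L$. Hence
\begin{equation}\label{eq:tail}
 g=\OO(\eps^t)\text{ on }\Gamma\quad\Longrightarrow\quad
 \sum_\gamma|\rho_\gamma|(1+|\gamma|)\,|g(\omega+\gamma)|=\OO(\eps^t)
 \text{ for }\omega\in\Gamma .
\end{equation}
The growth condition holds for tame polynomials of degree $o(L)$. It
also holds for the sums in the next lemma when their coefficients are
$\OO(1)$.

\begin{lemma}\label{lem:coef}
Let $\sum P_\nu e_\nu$ be a short sum, where the $P_\nu$ are polynomials
in $w,\bar w$ of degree at most $k$. Then all coefficients of all
$P_\nu$ are bounded by
$e^{o(L)}\max_{\Gamma\cap\DD_1}|\sum P_\nu e_\nu|$.
\end{lemma}

\begin{proof}
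Let $\Gamma_0\subset\Gamma$ be a $(k+1)\times(k+1)$ grid at the origin,
so that no nonzero polynomial of degree at most $k$ vanishes on it. For
a large fixed integer $J$, put
\[
 a_\nu=e^{\pi J|\nu|^2/2}\max_{s\in\Gamma_0}|P_\nu(J\nu+s)| .
\]
Choose $\nu_0$ with $a_{\nu_0}$ maximal, and choose $s$ attaining the
maximum in $a_{\nu_0}$. At $\gamma=J\nu_0+s\in\DD_1$, the ratio of the
term with index $\nu$ to the term with index $\nu_0$ has modulus at most
\[
 C(1+J|\nu-\nu_0|)^k\exp\bigl(C|\nu-\nu_0|-\pi J|\nu-\nu_0|^2/2\bigr).
\]
For large $J$, these bounds sum to at most $1/2$ over $\nu\ne\nu_0$.
Thus $a_{\nu_0}\le e^{o(L)}|\sum P_\nu(\gamma)e_\nu(\gamma)|$. The
coefficients of $P_\nu$ are at most $C(1+J|\nu|)^ka_\nu$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $t\ge0$, and let $f$ be tame with $\im f=\OO(\eps^t)$ on $\Gamma$.
Then
\[
 f=\sum c_\nu e_\nu+\OO(\eps^t)
\]
for a short sum with real coefficients $c_\nu=\OO(1)$.
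\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tame}(i), we may assume that $f$ is a polynomial of
degree at most $n=o(L)$. Then so is
\[
 g(w)=\sum_\gamma\rho_\gamma\bar\gamma f(w+\gamma),
\]
and $g$ is tame. For $w\in\Gamma$, we have
$\sum\rho_\gamma\bar\gamma\,\overline{f(w+\gamma)}=0$ by
\eqref{eq:kill}. Hence \eqref{eq:tail} gives $g=\OO(\eps^t)$ on
$\Gamma$, and Lemma~\ref{lem:tame}(iii) gives $g=\OO(\eps^t)$.

We use the Borel transform
$f^\flat(s)=\sum_jf^{(j)}(0)\pi^{-j}s^{-j-1}$; see
\cite[Chapter~5]{Boas}. For any contour around the origin,
\[
 f(w)=\frac1{2\pi i}\oint f^\flat(s)e^{\pi sw}\,\rmd s,\qquad
 g(w)=\frac1{2\pi i}\oint S(s)f^\flat(s)e^{\pi sw}\,\rmd s .
\]
Therefore $H=Sf^\flat-g^\flat$ is entire. Put
$d=1+n/\sqrt L=o(\sqrt L)$. As contour, take the boundary of a
parallelogram that contains $\DD(0,d)$, has diameter $O(d)$, and stays
at distance at least $1/C$ from $\overline\Gamma$. On it,
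$|S|\ge1/C$ and
\[
 |g^\flat(s)|\le\|g\|\sum_{j\le n}\frac{j!}{(\pi d\sqrt L)^j}\le2\|g\| .
\]
Now write $f^\flat=H/S+g^\flat/S$. By the residue theorem, the first
term contributes a short sum $\sum c_\nu e_\nu$. The second contributes
at most $Cd\,e^{Cd|w|}\|g\|=\OO(\eps^t)$. Lemma~\ref{lem:coef} shows
that $c_\nu=\OO(1)$. Applied to $\sum(\im c_\nu)e_\nu$, it also shows
that $\im c_\nu=\OO(\eps^t)$. So we may replace $c_\nu$ by $\re c_\nu$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
In Lemma~\ref{lem:coef}, suppose that each $P_\nu$ is divisible by
$w\bar w$ and has coefficients $\OO(1)$. If
\[
 \sum P_\nu e_\nu=\im f+\OO(\eps^t)\quad\text{on }\Gamma
\]
for a tame function $f$, then the coefficients of all $P_\nu$ are
$\OO(\eps^t)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a polynomial of degree $o(L)$. Evaluate the
hypothesis at $\omega+\gamma$, multiply by $\rho_\gamma$ and sum over
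$\gamma$. Since $\rho_\gamma$ is real, $\im f$ contributes nothing, by
\eqref{eq:kill}. Taylor's formula, \eqref{eq:moments} and
\eqref{eq:tail} give
\[
 \sum\widetilde P_\nu e_\nu=\OO(\eps^t)\quad\text{on }\Gamma,\qquad
 \widetilde P_\nu=\sum_{j,l\ge1}\frac{m_{jl}(\nu)}{j!\,l!}\,
 \partial^j\bar\partial^{\,l}P_\nu .
\]
By Lemma~\ref{lem:coef}, the coefficients of $\widetilde P_\nu$ are
$\OO(\eps^t)$. The operator taking $\partial\bar\partial P_\nu$ to
$\widetilde P_\nu$ is $m_{11}(\nu)$ times the identity plus an operator
that lowers the degree. By \eqref{eq:moments}, its inverse has norm at
most $e^{o(L)}$. Finally, $\partial\bar\partial$ is injective on
polynomials divisible by $w\bar w$.
\end{proof}

\section{Curved lattices}\label{sec:curved}

We now prove Theorem~\ref{thm:curved} and Corollary~\ref{cor:rings}.

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
Suppose that no $\tau_0$ works for the given $B,K$.
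Lemma~\ref{lem:real} then gives a sequence of $(B,K)$-curved sets and
pairs $U,V$ to which Lemma~\ref{lem:contact} applies with
$\delta\to0$. For each pair, choose a large $R\ge1/\delta$ as in
Definition~\ref{def:curved}. The set in (C3) has area at least
$\pi R^2/(2B^2)$. It therefore contains a point $z_0$ at which
\eqref{eq:contact} holds for both $U$ and $W$. Put $k=2K+3$.

\smallskip
\textit{Step 1.} We choose coordinates and the parameter $L$.
By (C2) and the inverse function theorem, there is a point
$z_1=z_0+O(1)$ with $\ell(z_1)\in\Z^2$. Subtract this value from $\ell$.
Write $z=z_1+bw$, where $b\asymp1$ is chosen so that
$|\det\rmd\ell|=1$ at $w=0$ in the variable $w$. The point $z_0$
corresponds to some $w_0=O(1)$. We regard $\ell,Q,U_0,W_0$ as functions
of the new variable. After replacing $\zeta$ by $b\zeta$ and adjusting
constant factors as before, \eqref{eq:Qprime} still holds, with
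$|\zeta|\le C\delta R$. The functions $U_0,W_0$ remain nondegenerate for
any choice of $L$.

Let $\Gamma=(\rmd\ell(0))^{-1}\Z^2$. This is a lattice as in
Section~\ref{sec:lattice}. For $\gamma\in\Gamma$ with
$|\gamma|\le R^{1/3}$, there is a point
\[
 w_\gamma=\gamma+O(|\gamma|^2/R)
\]
with $\ell(w_\gamma)\in\Z^2$. We call these points the \emph{samples}.
They belong to $\Lambda$ by (C1).

Each $\nu\in\Gamma$ corresponds to a unique $m\in\Z^2$ such that
$\ell_\nu:=m\cdot\ell$ has differential $w\mapsto\im(\bar\nu w)$ at the
origin. Moreover, $|m|\asymp|\nu|$. Write the Taylor polynomial of
$\pi\ell_\nu$ of degree $k$ as
\[
 \im h_\nu+\psi_\nu ,
\]
where $h_\nu$ is a holomorphic polynomial with $h_\nu(0)=0$ and
$\psi_\nu$ is a real polynomial divisible by $w\bar w$. Both are
additive in $\nu$. The linear term of $h_\nu$ is $\pi\bar\nu w$, and the
coefficients of degree $j$ of both polynomials are $O(|\nu|R^{1-j})$.
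Put $\xi(\nu)=\Delta\psi_\nu(w_0)$. This differs from
$\pi\Delta\ell_\nu(w_0)$ by $O(|\nu|R^{-k})$. Thus (C2) and (C3) give
\begin{equation}\label{eq:xi}
 R^{-K}/C\le|\xi(\nu)|\le C|\nu|/R,\qquad 0<|\nu|\le R/C .
\end{equation}

Choose $\mu\in\Gamma$ with $\pi\bar\mu=\zeta+O(1)$, and define $L$ by
\[
 \eps=e^{-L}=\max\{1/R,\ |\xi(\mu)|\}.
\]
Since $|\mu|\le C\delta R$, we have $L\to\infty$. Also $L\le\log R$. The
terms of $\psi_\mu$ of degree at least three have coefficients $O(1/R)$,
so $\psi_\mu=\OO(\eps)$. For the indices $\nu$ of a short sum, we have
$\psi_\nu=\OO(\eps)$ and $h_\nu=\pi\bar\nu w+\OO(\eps)$. For these
$\nu$, and also for $\nu=\mu$, Taylor's formula gives
\begin{equation}\label{eq:integer}
 \im h_\nu+\psi_\nu\in\pi\Z+\OO(\eps^{k-1})\quad\text{at the samples}.
\end{equation}

The samples form a thick set, so Lemma~\ref{lem:form} applies. On each
$\DD_A$, we have $\zeta w-h_\mu=O(|w|+\delta|w|^2)=o(L)$. We may
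therefore absorb $e^{\zeta w-h_\mu}$ into $Z$ and write
\[
 Q-c=e^{h_\mu}Z/U_0
\]
with $Z$ nondegenerate. By \eqref{eq:Qprime},
\begin{equation}\label{eq:wronskian}
 U_0(Z'+h_\mu'Z)-U_0'Z=(1+|\zeta|)\,e^{\zeta w-h_\mu}W_0 .
\end{equation}
Since $e^{h_\mu}Z\overline{U_0}$ is real at the samples,
\eqref{eq:integer} gives
\begin{equation}\label{eq:realZ}
 \im\bigl(e^{-i\psi_\mu}Z\overline{U_0}\bigr)=\OO(\eps^{k-1})
 \quad\text{at the samples}.
\end{equation}

\smallskip
\textit{Step 2.} We set up an induction.
Consider short formal sums $\sP=\sum P_\nu X^\nu$, multiplied by the
rule $X^\nu X^{\nu'}=X^{\nu+\nu'}$. The $P_\nu$ are real constants or
real polynomials in $w,\bar w$ of degree at most $k$. We write
$\sP=\OO(\eps^t)$ if all their coefficients are $\OO(\eps^t)$. For
$0\le s\le1$, put
\[
 \sP_s(w)=\sum P_\nu(w)\,e^{h_\nu(w)+is\psi_\nu(w)} .
\]
The map $\sP\mapsto\sP_s$ is multiplicative. If $\sP=\OO(\eps^t)$, then
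\begin{equation}\label{eq:flatten}
 \sP_s=\sum P_\nu e_\nu+\OO(\eps^{t+1}),\qquad
 \sP_s(w_\gamma)=\sum P_\nu(\gamma)e_\nu(\gamma)+\OO(\eps^{t+1}),
\end{equation}
uniformly in $s$. For sums $\sM=\sum c_\nu X^\nu$ and
$\sN=\sum d_\nu X^\nu$ with constant coefficients, define
\[
 [\sM,\sN]=\sum_{\nu,\nu'}c_\nu d_{\nu'}\,\psi_{\mu+\nu-\nu'}\,X^{\nu+\nu'} .
\]
The additivity of $\psi_\nu$ gives
$[\mathsf H\sM,\mathsf H\sN]=\mathsf H^2[\sM,\sN]$ for every sum
$\mathsf H$ with constant coefficients.

We claim that the following holds for $t=0,\frac12,1,\dots,2K+1$.
\begin{enumerate}
\item[$(H_t)$] There are short sums $\sM,\sN=\OO(1)$ with real constant
coefficients and a nondegenerate function $G$ such that $GU_0-\sN_0$ is
negligible and
\[
 GZ-\sM_0=\OO(\eps^t),\qquad[\sM,\sN]=\OO(\eps^t).
\]
\end{enumerate}
Note that $\sN_0$ is then nondegenerate, by Lemma~\ref{lem:tame}(iii).

To prove $(H_0)$, let $p$ be a polynomial of degree $n=o(L)$ such that
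$U_0-p$ is negligible. Requiring $\sN_0$ to vanish at the zeros of $p$,
with multiplicities, imposes $2n$ real linear conditions on the $d_\nu$.
There is therefore a solution supported in $|\nu|\le C(1+\sqrt n)$ with
$\max|d_\nu|=1$. By \eqref{eq:flatten} and Lemma~\ref{lem:coef}, $\sN_0$
is nondegenerate. The entire function $G=\sN_0/p$ is tame, by
Lemma~\ref{lem:tame}(ii) with $u(w)=|w|$ and the maximum principle. It
is nondegenerate because $\|\sN_0\|\le\|G\|\,\|p\|$. Take $\sM=0$.

\smallskip
\textit{Step 3.} We show that $(H_t)$ implies $(H_{t+1/2})$ for
$t\le2K+\frac12$. Put $g=GZ-\sM_0$ and $\sP=[\sM,\sN]$, so that both are
$\OO(\eps^t)$. We first prove that
\begin{equation}\label{eq:key}
 \im\bigl(\sN_0^5g-i\sN_0^4\sP_0\bigr)=\OO(\eps^{t+1/2})
 \quad\text{at the samples}.
\end{equation}
This is immediate at samples where $|\sN_0|<\eps^{1/8}$. At the other
samples, $\sN_s/\sN_0=1+\OO(\eps^{7/8})$ by \eqref{eq:flatten}. There we
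put $Y_s=e^{is\psi_\mu}\sM_s/\sN_s$ and compute
\[
 \partial_sY_s=ie^{is\psi_\mu}\frac{\sP_s}{\sN_s^2}
 =i\frac{\sP_0}{\sN_0^2}+\OO(\eps^{t+5/8}).
\]
Integration over $0\le s\le1$ gives
\begin{equation}\label{eq:y}
 y:=\frac{GZ}{\sN_0}-Y_1
 =\frac g{\sN_0}-i\frac{\sP_0}{\sN_0^2}+\OO(\eps^{t+5/8}).
\end{equation}
In particular, $y=\OO(\eps^{t-1/4})$. Since $k-1\ge t+1$, formulas
\eqref{eq:realZ} and \eqref{eq:integer} show that
$e^{-i\psi_\mu}GZ\overline{\sN_0}$ and $\sM_1\overline{\sN_1}$ have
imaginary parts $\OO(\eps^{t+1})$. Dividing by $|\sN_0|^2$ and
$|\sN_1|^2$, we get $\im(e^{-i\psi_\mu}y)=\OO(\eps^{t+3/4})$. Both
$\psi_\mu$ and $\im\sN_0$ are $\OO(\eps)$ at the samples. Hence
$\im(\sN_0^6y)=\OO(\eps^{t+3/4})$. Multiplying \eqref{eq:y} by $\sN_0^6$
now gives \eqref{eq:key}.

Write $\sN^4\sP=\sum P_\nu X^\nu$. The $P_\nu$ are real and divisible by
$w\bar w$. Moving from $w_\gamma$ to $\gamma$ changes $\sN_0^5g$ by
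$\OO(\eps^{t+1})$. So \eqref{eq:key} and \eqref{eq:flatten} yield
\[
 \sum P_\nu e_\nu=\im(\sN_0^5g)+\OO(\eps^{t+1/2})\quad\text{on }\Gamma .
\]
After division by $\eps^t$, Lemma~\ref{lem:obstruction} applies and
gives $\sN^4\sP=\OO(\eps^{t+1/2})$. Consequently,
$\im(\sN_0^5g)=\OO(\eps^{t+1/2})$ on $\Gamma$. Apply
Lemma~\ref{lem:approx} to $\eps^{-t}\sN_0^5g$. In view of
\eqref{eq:flatten}, we obtain a short sum $\mathsf H=\OO(\eps^t)$ with
real constant coefficients such that
$\sN_0^5g=\mathsf H_0+\OO(\eps^{t+1/2})$.

Now replace $G$, $\sM$, $\sN$ by $G\sN_0^5$, $\sM\sN^5+\mathsf H$,
$\sN^6$. The first two conditions of $(H_{t+1/2})$ are clear. The third
holds because
\[
 [\sM\sN^5+\mathsf H,\sN^6]=\sN^{10}\sP+[\mathsf H,\sN^6]
 =\OO(\eps^{t+1/2})+\OO(\eps^{t+1}).
\]

\smallskip
\textit{Step 4.} We derive a contradiction from $(H_{2K+1})$.
Let $\sM,\sN$ be supported in $|\nu|\le d=o(\sqrt L)$. We have
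\begin{equation}\label{eq:divisor}
 |\xi(\mu+\nu)|\ge\eps^{2K}/C\qquad(|\nu|\le4d,\ \nu\ne-\mu).
\end{equation}
If $\eps\le R^{-1/2}$, this is the lower bound in \eqref{eq:xi}.
Otherwise $|\xi(\mu)|=\eps$, and the upper bound in \eqref{eq:xi} gives
$|\xi(\nu)|\le\eps/2$.

For a large fixed $J$, choose $\nu_0$ maximizing
$|d_\nu|e^{\pi J|\nu|^2/2}$, and put
$r_\nu=e^{\pi J\re(\bar\nu\nu_0)}$. Then
$|d_\nu|r_\nu\le e^{-\pi J|\nu-\nu_0|^2/2}|d_{\nu_0}|r_{\nu_0}$. Hence
\[
 \sum_{\nu\ne\nu_0}|d_\nu|r_\nu\le\tfrac12|d_{\nu_0}|r_{\nu_0},\qquad
 |d_{\nu_0}|r_{\nu_0}\ge\max_\nu|d_\nu|\ge e^{-o(L)} .
\]
Consider the Banach algebra of series $\sum a_\nu X^\nu$ with norm
$\sum|a_\nu|r_\nu$. A geometric series shows that $\sN$ has an inverse
of norm at most $e^{o(L)}$ in this algebra. Write
$\sM/\sN=\sum b_\nu X^\nu$. The same series shows that
$\sum|\nu||b_\nu|r_\nu<\infty$. Since $X^\nu\mapsto\xi(\nu)X^\nu$ is a
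derivation,
\[
 \sum_\nu\xi(\mu+\nu)b_\nu X^\nu
 =\sN^{-2}\sum_{\nu,\nu'}c_\nu d_{\nu'}\,\xi(\mu+\nu-\nu')X^{\nu+\nu'} .
\]
The last sum is obtained by applying $\Delta$ at $w_0$ to the
coefficients of $[\sM,\sN]$, so it is $\OO(\eps^{2K+1})$. For
$|\nu|\le4d$, we have $|\log r_\nu|=o(L)$. For these $\nu$, we conclude
that $b_\nu=\OO(1)$ and, by \eqref{eq:divisor}, that $b_\nu=\OO(\eps)$
unless $\nu=-\mu$.

Put $\beta=b_{-\mu}$ if $|\mu|\le2d$, and $\beta=0$ otherwise. The sum
$\sM-\beta X^{-\mu}\sN$ is supported in $|\nu|\le3d$ in the first case
and in $|\nu|\le d$ in the second. In both cases, each of its
coefficients is a sum of products $d_{\nu'}b_\nu$ with $|\nu|\le4d$ and
$\nu\ne-\mu$. Thus $\sM-\beta X^{-\mu}\sN=\OO(\eps)$. The function
$Z_1=Z-\beta e^{-h_\mu}U_0$ is tame, and $(H_{2K+1})$ gives
$GZ_1=\OO(\eps)$. By Lemma~\ref{lem:tame}(iii), $Z_1=\OO(\eps)$.

The left side of \eqref{eq:wronskian} does not change when $Z$ is
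replaced by $Z_1$. Also, $|h_\mu'|\le C(1+|\zeta|)$ on each $\DD_A$.
Therefore $W_0=\OO(\eps)$, which is impossible because $W_0$ is
nondegenerate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
On $\DD(R,R/2)$, write $z=re^{2\pi i\vartheta}$ with $|\vartheta|<1/4$.
For $\mathcal R_M$ and $\mathcal A_M$, respectively, take
\[
 \ell=(r,\ Mr\vartheta),\qquad
 \ell=\bigl(r-\vartheta,\ M(2r\vartheta-\vartheta^2)\bigr).
\]
Condition (C1) holds in both cases; in the second, use
$Mr^2=M\ell_1^2+\ell_2$. The Jacobians are $M/(2\pi)$ and $M/\pi$, and
(C2) holds with $z_R=R$, $K=5$ and some $B=B(M)\ge4$. The function
$r\Delta(m\cdot\ell)$ equals, respectively,
\[
 m_1+m_2M\vartheta,\qquad
 m_1+m_2M\Bigl(2\vartheta-\frac1{2\pi^2r}\Bigr).
\]
For fixed $r$ and $m\ne0$, its modulus is less than $R^{-3}$ only on a
set of $\vartheta$ of length at most $2R^{-3}$. There are $O(R^2)$
vectors $m$ to consider. Hence the inequality in (C3) holds outside a
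set of area $O(R)$, and Theorem~\ref{thm:curved} applies.
\end{proof}

\section{Fermat spirals}\label{sec:fermat}

In this section, we prove Theorem~\ref{thm:fermat}. We begin with the
angles that are too close to rational ones for
Theorem~\ref{thm:curved} to apply with a fixed $K$. Reflection in
sampling lines is a standard tool in phase retrieval; see
\cite{Jaming,Wellershoff}. Here we reflect in curved arms, and four
successive reflections just fail to return to the starting point. We
write $f^*(z)=\overline{f(\bar z)}$.

\begin{proposition}\label{prop:arms}
There is an absolute constant $\tau_1>0$ with the following property.
Let $\alpha$ be irrational, and suppose that $|\alpha-p/q|<q^{-21}$ for
infinitely many reduced fractions $p/q$. If $F,G$ are entire, are
$O(e^{\tau_1|z|^2})$, and satisfy $|F|=|G|$ on $\Lambda_{\alpha,1}$,
then $F=cG$ with $|c|=1$.
\end{proposition}

\begin{proof}
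Otherwise Lemma~\ref{lem:real} gives a sequence of angles and pairs
$U,V$ to which Lemma~\ref{lem:contact} applies with $B=4$ and
$\delta\to0$. For each pair, choose one of the fractions $p/q$ with
$q\ge1/\delta$ large, and put
\[
 \eta=2\pi^2(\alpha-p/q),\qquad R=|\eta|^{-1/5}\ge q^4,\qquad L=R^2/q^2 .
\]
Then $R=e^{o(L)}$. Choose $z_0$ with $R<r_0:=|z_0|<2R$ at which
\eqref{eq:contact} holds for $U$ and $W$. Let $w=z-z_0$, so that
\eqref{eq:Qprime} and \eqref{eq:local} hold.

\smallskip
\textit{Step 1.} We describe the arms. For $j\in\Z$, put
\[
 a_j(s)=\sqrt s\,e^{i(2\pi j/q+\eta s)},\qquad b_j=a_j^* .
\]
There are real numbers $s_j$ such that $a_j(s)\in\Lambda_{\alpha,1}$ for
all positive $s\in s_j+(q/\pi)\Z$. A rotation by a multiple of $2\pi/q$
changes only the $s_j$, so we may assume that $|\arg z_0|\le\pi/q$.

Write $s=r_0^2+2r_0x$, with $x$ complex. For fixed $j$, the maps
$x\mapsto a_j(s)-z_0$ and $x\mapsto b_j(s)-\bar z_0$ have value
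$O(\sqrt L)$ at the origin and derivative $1+O(1/q)$ on each $\DD_A$.
Their inverses and compositions have the same properties. Composition
with such a map preserves tameness, negligibility and, by
Lemma~\ref{lem:tame}(iii), nondegeneracy. On each arm, the sample values
of $x$ form a real arithmetic progression with step
\[
 h=\frac q{2\pi r_0}\asymp L^{-1/2}.
\]
Neighboring arms are at distance $\asymp\sqrt L$, so the samples form a
thick set. By Lemma~\ref{lem:form}, there is $c\in\R$ such that
\[
 Y(z):=V(z)/U(z)-c=e^{\zeta w}Z(w)/U_0(w)
\]
with $Z$ nondegenerate.

For a meromorphic function $f$, write $f\simeq1$ if $f=f_1/f_2$, where
$f_1,f_2$ are nondegenerate and $f_1-f_2$ is negligible. This property
is preserved by products and reciprocals. By Lemma~\ref{lem:tame}(iii),
the numerator and denominator in any other representation of $f$ by
tame functions also have negligible difference.

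\smallskip
\textit{Step 2.} We extend the reality condition along the arms.
Let $m$ be an integer nearest to $h\im\zeta/\pi$, and put
$\lambda=\pi^2m/q$. Since $|m|\le h|\zeta|$, we have
$|\lambda|\le C\delta$. We claim that, for $j=-1,0,1$,
\begin{equation}\label{eq:reflect}
 \frac{Y(a_j(s))}{Y^*(b_j(s))}\,e^{-2i\lambda(s-s_j)}\simeq1
\end{equation}
as a function of $x$.

The factor $e^{-i\lambda(s-s_j)}$ equals $\pm1$ at the samples on the
arm $a_j$. On each $\DD_A$, we have
$\zeta(a_j(s)-a_j(r_0^2))=\zeta x+O(\delta L)$. Hence
$Y(a_j(s))e^{-i\lambda(s-s_j)}$ is a positive multiple of
$e^{(\zeta-i\pi m/h)x}f/g$, where $f,g$ are nondegenerate. Put $H=fg^*$
and $\beta=2(\im\zeta-\pi m/h)$, so that $|\beta h|\le\pi$. The left
side of \eqref{eq:reflect} is $e^{i\beta x}H/H^*$, and the reality
condition reads
\begin{equation}\label{eq:alias}
 e^{i\beta x}H(x)=H^*(x)\quad\text{at the samples}.
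\end{equation}

Suppose that $|\beta h|\ge1/C$ along a subsequence. Replace $H$ by a
polynomial of degree $n=o(L)$, at the cost of a negligible error, and
let $T$ be translation by $h$. Apply $(T-1)^{n+1}$ to \eqref{eq:alias}.
This annihilates $H^*$ and multiplies the error by at most $2^{n+1}$.
So $(e^{i\beta h}T-1)^{n+1}H$ is negligible at the samples, and hence
negligible by Lemma~\ref{lem:tame}(iii). For polynomials $P$ of degree
at most $n$, Bernstein's inequality gives
\[
 \|TP-P\|\le\bigl(e^{nh/\sqrt L}-1\bigr)\|P\|=o(1)\|P\| .
\]
Thus $\|(e^{i\beta h}T-1)P\|\ge\|P\|/C'$, and $\|H\|$ is negligible.
This is a contradiction. Therefore $\beta h\to0$, and $e^{i\beta x}$ is
tame. By \eqref{eq:alias} and Lemma~\ref{lem:tame}(iii),
$e^{i\beta x}H-H^*$ is negligible. This proves \eqref{eq:reflect}.

\smallskip
\textit{Step 3.} We compose four reflections. Define
$t_1,\dots,t_4$ and $\hat z$ as holomorphic functions of $z=z_0+w$ by
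\begin{gather*}
 a_0(t_1)=z,\qquad b_1(t_2)=b_0(t_1),\qquad a_0(t_3)=a_1(t_2),\\
 b_{-1}(t_4)=b_0(t_3),\qquad \hat z=a_{-1}(t_4),
\end{gather*}
using the inverse maps from Step~1. Put $\Sigma=t_1-t_2+t_3-t_4$ and
$\omega=e^{4\pi i/q}$. Up to factors $1+O(R^{-3})$, the numbers
$t_1,t_2,t_3,t_4$ equal $z^2,\omega z^2,\omega^2z^2,\omega z^2$. Hence,
for $w\in\DD_A$,
\begin{equation}\label{eq:Sigma}
 \Sigma=(1-\omega)^2z^2+O(1/R),\qquad|\Sigma|\asymp L .
\end{equation}
Take the alternating product of the identities
$a_j(s)/b_j(s)=\omega^je^{2i\eta s}$ for
\[
 (j,s)=(0,t_1),\ (1,t_2),\ (0,t_3),\ (-1,t_4).
\]
It gives $z/\hat z=e^{2i\eta\Sigma}$, so that
\begin{equation}\label{eq:gap}
 |\hat z-z|\asymp(qR)^{-2}.
\end{equation}
The same alternating product of the relations \eqref{eq:reflect} gives
\[
 E\,\frac{Y(z)}{Y(\hat z)}\simeq1,\qquad
 E=\exp\bigl(-2i\lambda(\Sigma-2s_0+s_1+s_{-1})\bigr).
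\]
The function $E$ is tame, because $\lambda\Sigma=O(\delta L)$ and the
$s_j$ are real. With $\hat w=\hat z-z_0$, it follows that
\begin{equation}\label{eq:cross}
 e^{\zeta(\hat z-z)}Z(\hat w)U_0(w)-E\,Z(w)U_0(\hat w)
 \quad\text{is negligible}.
\end{equation}

\smallskip
\textit{Step 4.} We examine \eqref{eq:cross} on the unit disk.
By \eqref{eq:local} and the Schwarz lemma, $U_0$ and $W_0/W_0(0)$ equal
$1+o(1)$ on $|w|\le3$. So \eqref{eq:Qprime} gives
$|Y'|\ge|e^{\zeta w}|/2$ and $|Y''/Y'|\le R$ on $|w|\le2$. By
\eqref{eq:gap},
\[
 Y(\hat z)-Y(z)=(\hat z-z)Y'(z)(1+o(1)),\qquad|w|\le1 .
\]
By \eqref{eq:cross}, $Y(\hat z)-EY(z)$ is $e^{\zeta w}$ times a
negligible quantity on this disk. Since $|\hat z-z|\ge e^{-o(L)}$, we
obtain
\begin{equation}\label{eq:final}
 (E-1)\frac{Y(z)}{Y'(z)}=(\hat z-z)(1+o(1)),\qquad|w|\le1 .
\end{equation}
If $m=0$, then $E=1$, and \eqref{eq:final} contradicts \eqref{eq:gap}.

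If $m\ne0$, then $|\lambda|\ge\pi^2/q$. By \eqref{eq:Sigma}, we have
$\lambda\Sigma=\text{const}+vw+O(1)$ on $|w|\le1$, where
$|v|\ge R/(Cq^3)\to\infty$. The unit disk therefore contains a disk of
radius $1/8$ on which $|\im(\lambda\Sigma)|\ge1$, and hence
$|E-1|\ge1/2$. On this disk, \eqref{eq:final} shows that $y=Y/Y'$ is
$O(R^{-2})$. At its center, Cauchy's estimate gives $y'=O(R^{-2})$. Then
\[
 1=y'+y\,Y''/Y'=O(1/R),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fermat}]
If $\alpha=p/q$, then $z^q$ is real on $\Lambda_{\alpha,D}$. The Fock
functions $1+iz^q$ and $1-iz^q$ have equal moduli there and are not
proportional. By \eqref{eq:bargmann}, uniqueness fails for every $D$.

Let $\alpha$ be irrational. If it satisfies the hypothesis of
Proposition~\ref{prop:arms}, then \eqref{eq:bargmann} gives uniqueness
for $D\ge\pi/(2\tau_1)$. Otherwise there is $c(\alpha)>0$ such that
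\begin{equation}\label{eq:dioph}
 |q\alpha-p|\ge c(\alpha)(1+|q|)^{-20},\qquad(q,p)\in\Z^2\setminus\{0\}.
\end{equation}
We show that $\Lambda_{\alpha,1}$ is then $(B,41)$-curved for an
absolute constant $B$.

Let $p_1/q_1$ and $p_2/q_2$ be consecutive convergents of $\alpha$ with
$q_1<q_2$, and put $R=q_2$. Then $p_1q_2-p_2q_1=\pm1$ and
$|q_j\alpha-p_j|\le1/R$ for $j=1,2$. On $\DD(R,R/2)$, write
$z=re^{2\pi i\vartheta}$ as before, and define
\[
 \ell_j=q_j\vartheta-(q_j\alpha-p_j)\pi r^2
 =q_j(\vartheta-\alpha\pi r^2)+p_j\pi r^2,\qquad j=1,2 .
\]
The second expression shows that $|\det\rmd\ell|=1$. It also shows that
$\ell(z)\in\Z^2$ exactly when $\pi r^2$ and $\vartheta-\alpha\pi r^2$
are integers, that is, when $z\in\Lambda_{\alpha,1}$. The first
expression gives the derivative bounds in (C2) with an absolute
constant $B\ge4$. For $m\in\Z^2$ with $0<|m|\le R$, we have
\[
 \Delta(m\cdot\ell)=-4\pi(q\alpha-p),\qquad
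 (q,p)=m_1(q_1,p_1)+m_2(q_2,p_2)\ne0 ,
\]
and $|q|\le2R^2$. By \eqref{eq:dioph},
$|\Delta(m\cdot\ell)|\ge R^{-41}$ for all large $R$. This is (C3).
Theorem~\ref{thm:curved} now completes the proof, with
\[
 D_0=\frac\pi2\max\Bigl\{\frac1{\tau_0(B,41)},\ \frac1{\tau_1}\Bigr\}.\qedhere
\]
\end{proof}

Finally, we justify the statement about small densities made in the
introduction. If $z_n$ are the points of $\Lambda_{\alpha,D}$, then
\[
 \prod_{n\ge1}\Bigl|1-\frac{z^4}{z_n^4}\Bigr|
 \le\prod_{n\ge1}\Bigl(1+\frac{\pi^2D^2|z|^4}{n^2}\Bigr)\le e^{\pi^2D|z|^2}.
\]
For $D<1/(2\pi)$, the product $\prod(1-z^4/z_n^4)$ is thus a nonzero
Fock function that vanishes on the spiral. The corresponding signal has
the same sampled magnitudes as the zero signal.

\end{document}
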